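\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{problem}{Pure Kirwan Surjectivity Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathfrak M}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Qc}{Q^{\mathrm{cell}}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rk}{\operatorname{rk}}
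\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Kirwan Surjectivity for Wild Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that tautological classes generate the rational Chow ring and the pure cohomology of the stable locus of every wild character variety for $GL_n$, in any genus and for arbitrary, possibly ramified, formal types. For indivisible dimension vectors we obtain integral statements, and generators of the derived category. The theorem holds for a larger class of moduli spaces, which contains all multiplicative quiver varieties. The proof compactifies these spaces by cellular sheaves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a smooth moduli space of stable objects in a linear category. Choosing bases in the vector spaces that make up an object usually gives a principal bundle on $\M$ for a group $\G$, a product of general linear groups modulo scalars. Its characteristic classes define the \emph{Kirwan maps}
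\[
\CH^*(B\G)\longrightarrow \CH^*(\M),\qquad H^*(B\G)\longrightarrow H^*(\M),
\]
whose images are the \emph{tautological} classes. McGerty and Nevins \cite{MN1} proved that the second map is onto for Nakajima quiver varieties. They proposed that this is one case of a pattern for moduli of objects in other categories. Tautological classes are pure, and the cohomology of a moduli space of local systems is not, so the general question takes the following form.

\begin{problem}
Is every algebraic cycle on $\M$ tautological? Is every cohomology class that extends to a smooth compactification of $\M$ tautological?
\end{problem}

We solve this problem for wild character varieties, the spaces of monodromy and Stokes data of meromorphic connections on curves. The solution is rational in general, and integral when the dimension vector is indivisible.

The natural setting is somewhat larger. A \emph{foam} is a compact oriented surface $\Sigma$ with a generic immersion of $\partial\Sigma$ into its interior. A \emph{Stokes sheaf} on a foam is a local system that jumps across the immersed curve, the jump being identified with its own restriction to $\partial\Sigma$ (Section \ref{sec:foams}). Its ranks on the complementary regions $R$ form a vector $\alpha\neq0$. Put
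\[
\G=\Big(\prod_R GL_{\alpha_R}\Big)\Big/\G_m,\qquad g=\gcd_R(\alpha_R).
\]
Let $\theta$ be any stability condition, generic or not.

\begin{thm}\label{main}
Let $\M$ be a nonempty open subset of the moduli space of $\theta$-stable Stokes sheaves of rank vector $\alpha$ on a foam. Then $\M$ is smooth and connected, and:
\begin{enumerate}
\item The cokernel of $\CH^*(B\G)\to\CH^*(\M)$ is killed by $g^2$. If $g=1$, the ring $\CH^*(\M)$ is generated by Chern classes of tautological bundles.
\item The image of $H^*(B\G,\Q)\to H^*(\M,\Q)$ is the pure part $\bigoplus_k W_kH^k(\M,\Q)$.
\item If $g=1$, a class in $H^*(\M,\Z)$ is tautological if and only if it is algebraic, if and only if it extends to some (equivalently, every) smooth projective compactification.
\end{enumerate}
\end{thm}

Now fix a compact connected curve with punctures and an irregular class at each puncture. Fix a conjugacy class for the formal monodromy $h_i$ on each Stokes circle. These data define a wild character variety \cite{B1,BY}. Choose $\xi_{i1},\xi_{i2},\dots$ with $\prod_j(h_i-\xi_{ij})=0$, and for $j\geq0$ let $F_{ij}$ be the image of $\prod_{l\le j}(h_i-\xi_{il})$.

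\begin{corollary}\label{wild}
Theorem \ref{main} applies to the locus of irreducible objects in every wild character variety for $GL_n$, with $g=\gcd(\dim F_{ij})$. If $g=1$, for example if some $h_i$ has a simple eigenvalue, then the Chern classes of the bundles $F_{ij}$ generate the integral Chow ring.
\end{corollary}

\begin{corollary}\label{mult}
Theorem \ref{main} applies to the stable locus of every multiplicative quiver variety, with $g$ the greatest common divisor of the dimension vector.
\end{corollary}

The same proof controls coherent sheaves and zero-cycles.

\begin{thm}\label{derived}
In Theorem \ref{main}, suppose that $g=1$.
\begin{enumerate}
\item Finitely many tautological bundles generate $D^b_{\mathrm{coh}}(\M)$ under shifts and cones, without passing to direct summands.
\item Every smooth projective compactification of $\M$ is universally $\CH_0$-trivial.
\end{enumerate}
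\end{thm}

These results fall short of a theorem for all 2-Calabi--Yau categories, and they say nothing about cohomology of higher weight. The next proposition shows that Calabi--Yau duality between the objects of $\M$ cannot by itself give Kirwan surjectivity. A finite presentation of an algebra gives a three-term complex computing $\Hom$ and $\operatorname{Ext}^1$ between its modules, which we call the presentation complex.

\begin{prop}\label{murphy}
Let $Y$ be a smooth connected projective variety. There are a finitely presented algebra and a smooth component $\M$ of its scheme of one-dimensional modules, of even dimension $d$, such that:
\begin{enumerate}
\item some morphism $\M\to Y$ is a homotopy equivalence;
\item the presentation complex on $\M\times\M$ is homotopy equivalent to a self-dual complex $\cO\xrightarrow{s}\cO^d\xrightarrow{s^tJ}\cO$, where $s$ cuts out the diagonal and $J$ is the standard symplectic matrix.
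\end{enumerate}
Here $\G$ is trivial, while the pure cohomology of $\M$ is $H^*(Y,\Q)$.
\end{prop}

The closest earlier result is due to McGerty and Nevins \cite{MN2}. They proved Theorem \ref{main}(2) for connected open subsets of stable multiplicative quiver varieties, and Theorem \ref{derived}(1) for such varieties when some vertex has dimension one. They asked for the integral image of the Kirwan map, and for generators of the derived category in other dimensions. Our results answer both questions for indivisible dimension vectors.

For twisted character varieties of closed surfaces, Shende \cite{Shende} deduced Theorem \ref{main}(2) from Markman's theorem \cite{Markman} by nonabelian Hodge theory. That correspondence is not algebraic, so it does not reach Chow groups. Schiffmann and Vasserot \cite{SV} have since computed the pure Betti numbers in this case. Davison and Hennecart \cite{DH} extend \cite{MN1} to the BPS cohomology of preprojective algebras and raise a corresponding question for 2-Calabi--Yau categories. For connectedness of tame character varieties see \cite{HLR,Shu}.

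The proof of Theorem \ref{main} has three steps.
\begin{enumerate}
\item We choose a cell decomposition of $\Sigma$ transverse to the immersed curve. We compactify $\M$ by letting the maps between cells degenerate.
\item We pair a degenerate object $W$ with a Stokes sheaf $V$ by a cellular chain complex. Its outer cohomology groups are $\Hom(W,V)$ and $\Hom(V,W)^*$, however degenerate $W$ is.
\item A Chern class of this complex decomposes the graph of $\M\hookrightarrow\Mbar$.
\end{enumerate}
Step (3) belongs to Ellingsrud--Str{\o}mme \cite{ES}, Markman \cite{Markman} and McGerty--Nevins \cite{MN1}. Its use for connectedness goes back to Mukai and \cite{KLS}. The description of Stokes data by constructible sheaves comes from \cite{STWZ}, and the idea of attaching discs along the curve from \cite{STW}. What is new is steps (1) and (2), which replace the homogenized algebras of \cite{MN1,MN2} by the topology of the surface.

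\begin{convention}
We work over $\C$. Chow groups and cohomology have integer coefficients unless others are shown. A tautological bundle is one associated to a representation of $\G$. A compactification contains $\M$ as a dense open subset.
\end{convention}

\section{Cycles on Compactifications}

\subsection{Markman's Formula}
The following is \cite[Lemma 4]{Markman}. We recall the proof because we need it in the integral Chow ring.

\begin{lemma}\label{markman}
Let $C^0\to C^1\to C^2$ be a complex of vector bundles on a smooth quasi-projective variety $X$, with $\rk C^1-\rk C^0-\rk C^2=d-2$. Let $Z\subset X$ be smooth and closed, of pure codimension $d$. Suppose that:
\begin{enumerate}
\item off $Z$, the fibers of the complex have cohomology only in degree $1$;
\item near each point of $Z$, the complex is the sum of a split acyclic complex and a complex $\cO\xrightarrow{s}\cO^d\xrightarrow{t}\cO$, where $s$ and $t$ each have zero scheme $Z$.
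\end{enumerate}
Then $c_d(C^1-C^0-C^2)=[Z]$ in $\CH^d(X)$.
\end{lemma}

\begin{proof}
If $Z=X$ there is nothing to prove. Otherwise $d\geq2$ by (1). Blow up $Z$, let $j$ be the inclusion of the exceptional divisor $E$, and put $h=-c_1(\cO_E(E))$. Locally $s$ and $t$ become the equation of $E$ times nowhere vanishing maps. So the kernel of the second differential modulo the saturated image of the first is a vector bundle $H$ of rank $d-2$, and
\[
C^1-C^0-C^2=H+j_*L-j_*L'.
\]
Here $L,L'$ are line bundles on $E$ that restrict to $\cO(-1),\cO$ on each fiber $\PP^{d-1}$. Riemann--Roch without denominators \cite[\S15.3]{Fulton} gives
\[
c(j_*L)=1+j_*(1+c_1L+h)^{-1},\qquad c(-j_*L')=1-j_*(1+c_1L')^{-1}.
\]
The product of these is $1+j_*\beta$, where $\beta$ restricts to $h$ on each fiber. Thus the Chern class we want is $j_*$ of the part of $\beta\,c(H|_E)$ of degree $d-1$. On a fiber, $c(H)=(1-h^2)^{-1}$. Since $c_{d-1}(H)=0$, the integer $d$ is even, and so $\beta\,c(H)$ has degree one on each fiber. Pushing forward to $X$ gives $[Z]$.
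\end{proof}

\subsection{Decomposing the Graph}
Consider a finite quiver without oriented cycles, with relations. Let $\Rep$ be the scheme of its representations of dimension vector $\alpha\ne0$. In this subsection put $G=\prod_xGL_{\alpha_x}$, $\G=G/\G_m$ and $g=\gcd(\alpha_x)$.

Let $\theta$ be an integral linear form with $\theta(\alpha)=0$. A representation is stable, respectively semistable, if $\theta>0$, respectively $\theta\geq0$, on its proper nonzero subrepresentations \cite{King}. Let $\Rep^\circ$ be an invariant open subscheme of the stable locus. It is a principal $\G$-bundle over a quasi-projective scheme $\M$. Write $\cW_x,\cV_x$ for the universal bundles on the two factors of $\Rep\times\Rep^\circ$.

\begin{prop}\label{criterion}
Let $C^0\xrightarrow{\partial^0}C^1\xrightarrow{\partial^1}C^2$ be a complex of $G\times G$-equivariant vector bundles on $\Rep\times\Rep^\circ$. Put $d=2+\rk C^1-\rk C^0-\rk C^2$. Suppose that:
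\begin{enumerate}
\item[(a)] in equivariant $K$-theory, each $C^k$ is an integer combination of the bundles $\cW_x^*\otimes\cV_y$;
\item[(b)] for families $(W,V)$ over any affine scheme, and compatibly with base change,
\[
\ker\partial^0=\Hom(W,V),\qquad \ker(\partial^1)^*=\Hom(V,W);
\]
\item[(c)] every irreducible component of $\M$ has dimension at least $d$.
\end{enumerate}
Then $\M$ is smooth of pure dimension $d$. If $\Mbar$ is a smooth projective compactification and $\Gamma\subset\Mbar\times\M$ is the graph of the inclusion, then
\begin{equation}\label{graph}
g^2[\Gamma]=\sum_i a_i\times b_i\quad\text{in }\CH^d(\Mbar\times\M),
\end{equation}
with $a_i\in\CH^*(\Mbar)$ and $b_i\in\CH^*(\M)$ tautological.
\end{prop}

\begin{proof}
\emph{Step 1: the local form.} If $W$ is semistable and $V$ is stable, both of dimension $\alpha$, then a nonzero map between them in either direction is an isomorphism. So by (b) the fiber of $C$ at $(W,V)$ has cohomology only in degree $1$, unless $W\cong V$. In that case the cohomology has dimensions $1,d,1$. Near such a point, $C$ is the sum of a split acyclic complex and a complex $\cO\xrightarrow{s}\cO^d\xrightarrow{t}\cO$.

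Over a local scheme $S$, the map $s$ vanishes if and only if some element of $\Hom(W,V)$ is nonzero at the closed point. This holds if and only if $W\cong V$ over $S$, that is, if and only if the two maps $S\to\M$ agree. The same is true of $t$. So both have zero scheme $\Rep^\circ\times_\M\Rep^\circ$. In particular each fiber of the smooth map $\Rep^\circ\to\M$ is locally cut out by $d$ equations, so the tangent spaces of $\M$ have dimension at most $d$. By (c), $\M$ is smooth of pure dimension $d$.

\emph{Step 2: a compactification with a universal family.} We add a framing, as in \cite{ER}. Fix a vertex $x$ with $n=\alpha_x>0$. Add a vertex $\infty$ of dimension one and an arrow $\infty\to x$, so that representations become pairs $(W,w\in W_x)$. Let $\delta_y$ denote the dimension at $y$, and use the stability condition
\[
N\theta+\sum_{y\neq\infty}\delta_y-\Big(\sum_{y\neq\infty}\alpha_y\Big)\delta_\infty,\qquad N\gg0.
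\]
Semistable pairs are then stable. They are the pairs for which $W$ is semistable and $\theta>0$ on every proper subrepresentation containing $w$. By \cite{King} they have a projective fine moduli space $\mathfrak N$. The pairs with $W\in\Rep^\circ$ form the open subscheme
\[
P=\Rep^\circ\times^{\G}\PP^{n-1}\xrightarrow{\ p\ }\M.
\]
Let $\overline P$ be a resolution of the closure of $P$ in $\mathfrak N\times\Mbar$ that is an isomorphism over $P$, and let $\bar p:\overline P\to\Mbar$ be the projection.

\emph{Step 3: the graph.} The complex $C$ induces a complex on $\overline P\times P$. By Step 1, Lemma \ref{markman} applies to it with $Z=P\times_\M P$. By (a),
\[
[Z]=\sum_i a_i'\times b_i',
\]
where the $b_i'$ are integer polynomials in the Chern classes of the bundles $\cV_y$ on $P$. Let $\tau=c_{n-1}(T_{P/\M})$, which has degree $n$ on each fiber, and extend it to $\bar\tau\in\CH^*(\overline P)$. Multiply by $\bar\tau\times\tau$ and push forward along $\bar p\times p$:
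\[
n^2[\Gamma]=\sum_i\bar p_*(\bar\tau a_i')\times p_*(\tau b_i').
\]
The bundles $T_{P/\M}$ and $\cV_y$ come from the $\G$-equivariant bundles $T$ and $\C^{\alpha_y}\otimes\cO(1)$ on $\PP^{n-1}$. Hence $p_*(\tau b_i')$ comes from the pushforward $\CH^*_\G(\PP^{n-1})\to\CH^*(B\G)$, and is tautological. Finally, $g^2$ is an integer combination of the $\alpha_x^2$.
\end{proof}

\section{Stokes Sheaves}

\subsection{Foams}\label{sec:foams}
\begin{defn}
A \emph{foam} consists of:
\begin{enumerate}
\item a compact oriented surface $\Sigma$, possibly disconnected;
\item an immersion $f$ of $\partial\Sigma$ into the interior of $\Sigma$, whose only multiple points are transverse double points;
\item finitely many marked interior points $p$ off $\Lambda:=f(\partial\Sigma)$, with scalars $q_p\in\C^\times$.
\end{enumerate}
\end{defn}

Orient $\partial\Sigma$ so that $\Sigma$ lies on its left. Each branch of $\Lambda$ then has a left and a right side. The \emph{regions} are the components of $\Sigma\smallsetminus\Lambda$.

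\begin{defn}
A \emph{Stokes sheaf} $\cV$ consists of a local system on each region minus its marked points, with monodromy $q_p$ around $p$, together with an exact sequence of local systems
\begin{equation}\label{ses}
0\to\cV_{\mathrm{left}}\to\cV_{\mathrm{right}}\to\cV|_{\partial\Sigma}\to0
\end{equation}
along each component of $\Lambda$ minus its double points. At a double point the four inclusions must commute, and the two intermediate stalks must span the largest and meet in the smallest. This identifies the quotients $\cV_{\mathrm{right}}/\cV_{\mathrm{left}}$ on the two halves of each branch. We require the identification to be parallel transport along $\partial\Sigma$.
\end{defn}

If $\partial\Sigma=\emptyset$, Stokes sheaves are twisted local systems on a closed surface.

\subsection{Stability}
A \emph{subobject} of $\cV$ is a family of local subsystems, one on each region, preserved by the maps in \eqref{ses}. It need not be a Stokes sheaf. Let $\theta$ be an integral linear form on rank vectors with $\theta(\alpha)=0$. We call $\cV$ \emph{$\theta$-stable} if $\theta>0$ on every proper nonzero subobject. The moduli space is constructed in Section \ref{sec:moduli}.

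\begin{lemma}\label{gordan}
Let $\mathcal S$ be a set of Stokes sheaves of rank vector $\alpha$. Suppose that no nonempty finite sum of rank vectors of proper nonzero subobjects $\cV_k'\subset\cV_k$, with $\cV_k\in\mathcal S$, lies in $\Q\alpha$. Then there is a $\theta$ for which every member of $\mathcal S$ is stable.
\end{lemma}

\begin{proof}
Only finitely many rank vectors occur. By hypothesis the convex hull of their images modulo $\Q\alpha$ misses zero. So some rational linear form is positive on all of them.
\end{proof}

\subsection{Wild Character Varieties}\label{sec:wild}
Let $X$ be a compact connected curve with punctures. An irregular class at a puncture is a finite covering $I$ of the circle of directions, with multiplicities, whose points are exponents $\varphi$. The components of $I$ are the Stokes circles. In each direction the exponents are partially ordered by the growth of $e^\varphi$. The order is total except in finitely many \emph{Stokes directions}, where it is the intersection of the two neighboring total orders.

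A \emph{Stokes-filtered local system} is a local system $\cL$ on the punctured curve with subspaces $\cL_{\le\varphi}$ in each direction. Locally on the circle there must be a splitting $\cL=\bigoplus\cL_\varphi$ with $\cL_{\le\varphi}=\bigoplus_{\psi\le\varphi}\cL_\psi$. The graded pieces form a local system $\gr\cL$ on $I$, whose monodromies are the $h_i$. These objects form an abelian category in which every morphism is strict \cite[Chapter 3]{Sabbah}. The irreducible objects with each $h_i$ in a given conjugacy class form the stable locus of the wild character variety \cite{B1,B2,BY}.

Following \cite[\S3.3]{STWZ}, draw $I$ as strands running counterclockwise around the puncture, with larger exponents farther out. At each Stokes direction, join the two total orders by a reduced wiring diagram. Let $\Sigma$ consist of $X$, a disc $\Delta_i$ bounded by each Stokes circle, and further discs $\Delta_{ij}$, each with a marked point of scalar $\xi_{ij}$. Map the circles $\partial\Delta_{i1},\partial\Delta_{i2},\dots$ to concentric counterclockwise circles in $\Delta_i$, from the outside in.

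Given $\cL$, place it on the main region of $X$. On a region near a puncture place $\sum\cL_{\le\varphi}$, summed over the strands between the region and the puncture. On the regions of $\Delta_i$ place $F_{i0}\supset F_{i1}\supset\cdots\supset0$, and on $\Delta_{ij}$ place $F_{i,j-1}/F_{ij}$.

This is a Stokes sheaf, and the construction can be reversed, also in families. Indeed, by the Bruhat decomposition, a chain of flags that is transverse at each crossing of a reduced diagram is the same as a pair of flags with a common splitting. Moreover, let $h_i$ preserve a flag of the above dimensions and act on its quotients by the $\xi_{ij}$. Then $h_i$ lies in the given class exactly when each map $h_i-\xi_{ij}:F_{i,j-1}\to F_{ij}$ is onto. So the irreducible objects form an open family $\mathcal S$ of Stokes sheaves.

\begin{prop}\label{wildstable}
The members of $\mathcal S$ are $\theta$-stable for a single $\theta$.
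\end{prop}

\begin{proof}
Suppose the rank vectors of subobjects $\cV_k'\subset\cV_k\in\mathcal S$ add up to $m\alpha$, with $m\in\Q$. By Lemma \ref{gordan} it suffices to show that each $\cV_k'$ is $0$ or $\cV_k$. Put $\cV'=\bigoplus\cV_k'$. Let $\cL'\subset\cL=\bigoplus\cL_k$ be its restriction to the main region, of rank $r$. Let $U_\varphi\subset\gr_\varphi\cL$ be its restriction to the Stokes circles, of rank $u_\varphi$.

We first show that $\cL'$ is a Stokes-filtered subsystem. Fix a puncture and a non-Stokes direction, with exponents $\varphi_1<\varphi_2<\cdots$. Since the rank vector of $\cV'$ is a multiple of $\alpha$, it is additive along \eqref{ses}. Hence
\[
\epsilon_j:=\dim(\cL'\cap\cL_{\le\varphi_j})-\sum_{l\le j}u_{\varphi_l}\geq0,
\]
with equality for the last $j$. Put $\Phi=\sum u_\varphi\varphi$, which is a single-valued exponent. Summation by parts shows that, in the chosen direction,
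\[
\textstyle\bigwedge^r\cL'\subset(\bigwedge^r\cL)_{\le\Phi'},\qquad\text{where }\ \Phi'=\Phi-\sum_j\epsilon_j(\varphi_{j+1}-\varphi_j)\le\Phi.
\]
So $\bigwedge^r\cL'\subset(\bigwedge^r\cL)_{\le\Phi}$ in all but finitely many directions, and therefore in all directions. The inclusion is thus a morphism from a rank one Stokes-filtered system of exponent $\Phi$. It is strict, so $\Phi'=\Phi$ and all $\epsilon_j$ vanish. It follows that $\gr_\varphi\cL'=U_\varphi$ in every non-Stokes direction.

Near a Stokes direction choose a splitting of $\cL$, and write $\cL_\varphi=U_\varphi\oplus U_\varphi''$. Then $\cL'$ is the graph of a map $\gamma:\bigoplus U_\varphi\to\bigoplus U_\psi''$. The component $U_\varphi\to U''_\psi$ vanishes unless $\psi<\varphi$ on both sides of the direction. So $1+\gamma$ carries our splitting to another splitting, in which $\cL'$ is graded. Thus $\cL'$ is a Stokes-filtered subsystem. Its image $\cL_k'$ in the irreducible object $\cL_k$ is therefore $0$ or $\cL_k$.

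Let $K$ be the set of $k$ with $\cL_k'=\cL_k$, so that $m=|K|$. For $k\notin K$, the injections in \eqref{ses} show that $\cV_k'=0$ on $X$. Counting ranks, $\cV_k'=\cV_k$ on $X$ for $k\in K$. The surjections in \eqref{ses} then give $\cV_k'=\cV_k$ on the outer region of each $\Delta_i$ for $k\in K$. Counting ranks again, $\cV_k'=0$ there for $k\notin K$. Repeating these steps for the $\Delta_i$ and the $\Delta_{ij}$ finishes the proof.
\end{proof}

\subsection{Multiplicative Quiver Varieties}\label{sec:mult}
We use the description of an arrow by Stokes data from \cite[\S4]{B1}. For each vertex $i$ of a quiver take a sphere with one marked point and one hole for each end of an arrow at $i$. For each arrow $i\to j$ take a further sphere. Draw the two corresponding boundary circles on it as ellipses crossing four times, with their interiors on the right, and prescribe rank zero outside them.

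A Stokes sheaf on this last sphere is a vector space with four subspaces in cyclic order, one for each lobe, adjacent ones being complementary. Write the space as $V_i\oplus V_j$. The subspaces are $V_i$, $V_j$, and the graphs of maps $a:V_i\to V_j$ and $-a^*:V_j\to V_i$, with $1+a^*a$ invertible. The monodromies along the two ellipses are $1+a^*a$ and $(1+aa^*)^{-1}$, up to a simultaneous inversion. The spheres with holes impose the multiplicative preprojective relations \cite{CBS}. So these Stokes sheaves are the modules over the multiplicative preprojective algebra.

Suppose that subobjects $\cV_k'$ of stable modules have total rank vector in $\Q\alpha$. Counting ranks, each lobe of $\bigoplus\cV_k'$ maps isomorphically to the subspace at the corresponding vertex. The central subspace, which contains all four lobes, is then the sum of any two adjacent ones. So $a$ and $a^*$ preserve the subspaces at the vertices, and each $\cV_k'$ comes from a submodule. The stability form of the quiver vanishes on the sum of these submodules, so each is zero or everything. By Lemma \ref{gordan}, the stable modules are $\theta$-stable Stokes sheaves for a single $\theta$.

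\section{Cellular Quivers and Their Moduli Spaces}

\subsection{The Cellular Quiver of a Foam}
Cut a thin neighborhood of $\Lambda$ into small squares. Each square is traversed either by one branch joining opposite sides or by two such branches crossing once. The preimages under $f$ of the edges and squares divide $\partial\Sigma$ into vertices and edges. Cut a thin collar of $\partial\Sigma$ into squares, one on each of these edges. Triangulate the rest of $\Sigma$ so that the marked points are vertices away from all the squares.

From now on ``cell'' means a cell not contained in $\partial\Sigma$, and the letter $b$ is reserved for the vertices and edges of $\partial\Sigma$. Each $b$ determines two cells of dimension $\dim b+1$: the cell $\sigma_b$ containing $f(b)$, and the cell $\kappa_b$ of the collar adjacent to $b$.

Write $\rho<\sigma$ if $\rho$ lies in the boundary of $\sigma$. Write $\rho\prec b$ if $\rho<\sigma_b$ and $\rho$ lies entirely to the left of the branch $f(b)$. Call $\rho<\sigma$ \emph{level} if there is no $b$ with $\sigma_b=\sigma$ and $\rho\prec b$.

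\begin{defn}
The quiver $\Qc$ has the cells as its vertices. It has an arrow $\rho\to\sigma$ whenever $\rho<\sigma$ has codimension one, and an arrow $\pi_b:\sigma_b\to\kappa_b$ for each $b$. Its relations are:
\begin{enumerate}
\item[(R1)] The two paths from a vertex of a face to that face are equal. At one chosen corner at each marked point $p$, they differ instead by the factor $q_p$.
\item[(R2)] If $b$ is an end of $b'$, the paths $\sigma_b\to\sigma_{b'}\to\kappa_{b'}$ and $\sigma_b\to\kappa_b\to\kappa_{b'}$ are equal.
\item[(R3)] If $\rho\prec b$, the composite $\rho\to\sigma_b\to\kappa_b$ is zero.
\end{enumerate}
\end{defn}

This quiver has no oriented cycles. For a representation $W$ and cells $\rho<\sigma$, write $W_{\rho\sigma}:W_\rho\to W_\sigma$ for the map along a path. At a chosen corner this depends on the path, but only through a scalar that is the same for all representations. Such scalars cancel in every formula below.

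\subsection{From Stokes Sheaves to Representations}
Call a representation $V$ of $\Qc$ with these relations a \emph{Stokes representation} if:
\begin{enumerate}
\item[(S1)] for every cell $\sigma$, the map $V_\sigma\to\bigoplus_{\sigma_b=\sigma}V_{\kappa_b}$ is onto;
\item[(S2)] for $\rho<\sigma$, the map $V_{\rho\sigma}$ is an isomorphism onto $\bigcap\{\ker\pi_b:\sigma_b=\sigma,\ \rho\prec b\}$.
\end{enumerate}
In particular $V_{\rho\sigma}$ is an isomorphism when $\rho<\sigma$ is level.

\begin{lemma}
Stokes sheaves are equivalent to Stokes representations, also in families.
\end{lemma}

\begin{proof}
Given $\cV$, let $V_\sigma$ be its space of sections over the part of $\sigma$ to the right of all branches meeting $\sigma$. That part is contractible. At a marked vertex use a nearby stalk. Parallel transport and \eqref{ses} supply the arrows, and the relations and (S1), (S2) are immediate.

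Conversely, by (S1) the kernels of the maps $\pi_b$ define local systems and exact sequences of the required form on each face. By (S2) and (R2), the edges glue these together, compatibly with transport along $\partial\Sigma$. By (R1) the monodromy around a vertex is trivial, or is $q_p$ at a marked point.
\end{proof}

\subsection{The Moduli Space}\label{sec:moduli}
The rank vector $\alpha$ determines a dimension vector for $\Qc$ with the same set of entries, hence with the same $g$. Let $\Rep$ be the scheme of representations of this dimension that satisfy the relations. Given (R3) and the dimensions, (S1) and (S2) say that certain maps have maximal rank. So the Stokes representations form an open subscheme of $\Rep$.

Subobjects of a Stokes sheaf correspond to the subrepresentations in which all level maps remain isomorphisms. Choose a vertex $v_R$ in each region, and put
\[
\theta^{\mathrm{cell}}=\sum_R\theta_R\delta_{v_R}+T\sum_{\rho<\sigma\ \mathrm{level}}(\delta_\sigma-\delta_\rho),\qquad T\gg0.
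\]
On a subrepresentation of a Stokes representation the second sum is nonnegative. It vanishes exactly on those that come from subobjects. Hence a Stokes sheaf is $\theta$-stable if and only if its representation is $\theta^{\mathrm{cell}}$-stable.

The moduli space of $\theta$-stable Stokes sheaves is the resulting open subscheme of King's moduli space of stable representations. For $\M$ open in it, let $\Rep^\circ\subset\Rep$ be the preimage. Level maps identify each $V_\sigma$ with some $V_{v_R}$. So the tautological classes for $\Qc$ are those defined by the group $\G$ of the Introduction.

\section{A Cellular Complex on $\Rep\times\Rep^\circ$}

Throughout this section $W$ is any representation satisfying the relations and $V$ is a Stokes representation. Both may be families over an affine scheme.

\subsection{The Complex}
For $k=0,1,2$, let
\[
C^{2-k}=\Big\{(\phi_\sigma)\in\bigoplus_{\dim\sigma=k}\Hom(W_\sigma,V_\sigma)\ :\ \pi_b\phi_{\sigma_b}=\phi_{\kappa_b}\pi_b\ \text{ whenever }\dim b=k-1\Big\}.
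\]
By (S1) there is an exact sequence
\begin{equation}\label{Kclass}
0\to C^{2-k}\to\bigoplus_{\dim\sigma=k}\Hom(W_\sigma,V_\sigma)\to\bigoplus_{\dim b=k-1}\Hom(W_{\sigma_b},V_{\kappa_b})\to0.
\end{equation}
So $C^{2-k}$ is a vector bundle, and its formation commutes with base change.

Let $\phi\in C^{2-k}$, $\dim\sigma=k$ and $\rho<\sigma$. If $\sigma_b=\sigma$ and $\rho\prec b$, then $\pi_b\phi_\sigma W_{\rho\sigma}=\phi_{\kappa_b}\pi_bW_{\rho\sigma}=0$ by (R3). By (S2) there is therefore a unique map $\phi_\sigma|_\rho:W_\rho\to V_\rho$ with
\[
V_{\rho\sigma}\circ\phi_\sigma|_\rho=\phi_\sigma\circ W_{\rho\sigma}.
\]
These restrictions are transitive. If $\phi\in C^0$ and $b$ is an end of $b'$, then (R2) and the injectivity of $V_{\kappa_b\kappa_{b'}}$ give
\begin{equation}\label{compat}
\pi_b\circ\phi_{\sigma_{b'}}|_{\sigma_b}=\phi_{\kappa_{b'}}|_{\kappa_b}\circ\pi_b.
\end{equation}

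Orient the faces by the orientation of $\Sigma$. Orient each edge $\sigma_b$ from right to left, each edge $\kappa_b$ away from $\partial\Sigma$, and the other edges arbitrarily. Because $\Sigma$ lies to the left of $\partial\Sigma$, the incidence numbers satisfy
\begin{equation}\label{signs}
[\sigma_{b'}:\sigma_b]=[\kappa_{b'}:\kappa_b].
\end{equation}
Define
\[
(\partial\phi)_\rho=\sum_{\sigma}[\sigma:\rho]\,\phi_\sigma|_\rho .
\]
By \eqref{compat} and \eqref{signs}, this gives maps $C^0\xrightarrow{\partial^0}C^1\xrightarrow{\partial^1}C^2$. Their composite is zero, as it is for cellular chains.

\subsection{Duality}

\begin{thm}\label{duality}
There are natural identifications
\[
\ker\partial^0=\Hom(W,V),\qquad\ker(\partial^1)^*=\Hom(V,W).
\]
\end{thm}

\begin{proof}
An element $\phi\in C^0$ is a cycle when, on each edge $e$, the restrictions from the two adjacent faces agree. They then define a map $\phi_e$. Since the link of a vertex $v$ is connected, all restrictions to $v$ agree too. By \eqref{compat} we obtain a morphism $W\to V$, and every morphism arises in this way exactly once.

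The trace pairing identifies $(C^2)^*$ with the space of families $\lambda_v:V_v\to W_v$ indexed by the vertices. Such a family lies in $\ker(\partial^1)^*$ when
\begin{equation}\label{cocycle}
\sum_e\sum_{v<e}[e:v]\,\tr(\chi_e|_v\circ\lambda_v)=0\qquad\text{for all }\chi\in C^1.
\end{equation}
We show that this holds exactly when $\lambda$ extends to a morphism $V\to W$. The extension is unique, because every edge and face has a level vertex.

\emph{Edges.} The space $C^1$ is a direct sum, with one summand for each pair of edges $(\sigma_b,\kappa_b)$ and one for each remaining edge. For a remaining edge $e$ both ends are level. Then \eqref{cocycle} says that they induce the same map $\lambda_e:V_e\to W_e$.

Now let $e=\sigma_b$ run from $v_+$ to $v_-$, and let $e'=\kappa_b$ end at $v_0$. Write $\pi=\pi_b$. By (S2) we may identify $V_{v_+}=V_e$, $V_{v_0}=V_{e'}$ and $V_{v_-}=K:=\ker(V_e\to V_{e'})$. The three maps $\lambda_v$ induce
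\[
\lambda_+:V_e\to W_e,\qquad\lambda_-:K\to W_e,\qquad\lambda_0:V_{e'}\to W_{e'},
\]
and $\pi\lambda_-=0$ by (R3). Condition \eqref{cocycle} reads
\begin{equation}\label{tripod}
\tr_{V_e}(\chi\lambda_+)=\tr_K(\chi\lambda_-)+\tr_{V_{e'}}(\chi'\lambda_0)\qquad\text{whenever }\pi\chi=\chi'\pi.
\end{equation}
Take $\chi'=0$, so that $\chi$ is an arbitrary map $W_e\to K$. This gives $\lambda_+|_K=\lambda_-$. Hence $\pi\lambda_+=\lambda'\pi$ for some $\lambda':V_{e'}\to W_{e'}$. For general $(\chi,\chi')$, the endomorphism $\chi\lambda_+$ now preserves $K$ and induces $\chi'\lambda'$ on $V_{e'}$. Every $\chi'$ occurs, by (S1). Additivity of the trace then shows that \eqref{tripod} is equivalent to
\[
\lambda_+|_K=\lambda_-\quad\text{and}\quad\pi\lambda_+=\lambda_0\pi.
\]
So \eqref{cocycle} holds exactly when $\lambda$ extends to the edges, commuting with all arrows among vertices and edges.

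\emph{Faces.} We show that such a $\lambda$ always extends to the faces. In a face $\tau$ choose a level vertex $v$, and put $\lambda_\tau=W_{v\tau}\lambda_vV_{v\tau}^{-1}$. Call a cell $\rho<\tau$ good if $\lambda_\tau V_{\rho\tau}=W_{\rho\tau}\lambda_\rho$. The vertex $v$ is good. By (R1), the ends of a good edge are good, and an edge with a good level end is good. Every $\rho<\tau$ can be reached from $v$ along the boundary of $\tau$, avoiding $\partial\Sigma$ and crossing $\Lambda$ only from right to left. So every $\rho<\tau$ is good.

It remains to check that $\lambda$ commutes with $\pi_{b'}$ for each boundary edge $b'$. Some end $b$ of $b'$ has $\sigma_b<\sigma_{b'}$ level: in a square with a crossing, take the end to the right of the other branch. By (R2), the required identity composed with the isomorphism $V_{\sigma_b\sigma_{b'}}$ follows from $\pi_b\lambda_{\sigma_b}=\lambda_{\kappa_b}\pi_b$.
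\end{proof}

\subsection{A Dimension Estimate}
Write $r_k=\rk C^k$ on $\Rep\times\Rep^\circ$.

\begin{prop}\label{dimension}
Every irreducible component of $\M$ has dimension at least $2+r_1-r_0-r_2$.
\end{prop}

\begin{proof}
Write the group acting on $\Rep$ as $G=G_0\times G_1\times G_2$, according to the dimension of the cell. Then $\dim G_0=r_2$. We build a Stokes representation in three stages.

First choose the maps $\pi_b$ subject to (S1). They form one orbit of $G_1\times G_2$. The stabilizer is $A\times A'$, where $\dim A=r_1$ and $\dim A'=r_0$. Here $A$ is the automorphism group of the \emph{edge diagram}, formed by the spaces $V_e$ and the maps $\pi_b$ between them.

Next choose the maps from edges to faces. Fix a sign $\epsilon$. For each edge $e$, take the face $\tau$ with $[\tau:e]=\epsilon$ and the subspace of $V_\tau$ that (S2) prescribes for $e$. By \eqref{signs} and (S1), these subspaces form a diagram isomorphic to the edge diagram. The maps $V_{e\tau}$, subject to (R2) and (S2), amount to a choice of isomorphism for each sign. They form a torsor under $A\times A$.

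Finally, for each vertex $v$ fix one adjacent edge $e$, and choose $V_{ve}$ subject to (S2). These choices form a torsor under $G_0$.

The three stages define a smooth irreducible variety $R'$ of dimension $\dim G+r_1-r_0$. Relation (R1) determines the remaining maps $V_{ve}$ one after another. Going once around $v$ gives an element $m_v\in GL(V_v)$. The Stokes representations are defined in $R'$ by the equations $m_v=q_v$, where $q_v=1$ at unmarked vertices.

The function $\prod_v\det m_v$ is constant on $R'$. Indeed, it is $G$-invariant, so it suffices to change the isomorphism for $\epsilon=+$ by an element $a\in A$. This multiplies the function by
\[
\Big(\prod_e\prod_{v<e}\det(a_e|_v)^{[e:v]}\Big)^{\pm1}.
\]
Each pair $(\sigma_b,\kappa_b)$ contributes $1$, because determinants are multiplicative in exact sequences. Every other edge contributes $\det a_e\cdot(\det a_e)^{-1}=1$.

So $(m_v)$ maps $R'$ into a variety of dimension $r_2-1$. Every component of a fiber therefore has dimension at least $\dim G+r_1-r_0-r_2+1$. The group $G/\G_m$ acts freely on $\Rep^\circ$, and the estimate follows.
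\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{main}]
Hypotheses (a), (b) and (c) of Proposition \ref{criterion} are \eqref{Kclass}, Theorem \ref{duality} and Proposition \ref{dimension}. So $\M$ is smooth, and \eqref{graph} holds for every smooth projective compactification $\Mbar$. Let $\gamma$ be a class in $\CH^*(\Mbar)$ or in $H^*(\Mbar)$. Multiply \eqref{graph} by $\gamma\times1$ and push forward to $\M$:
\begin{equation}\label{final}
g^2\,\gamma|_\M=\sum_i\Big(\int_{\Mbar}a_i\gamma\Big)\,b_i .
\end{equation}
Every cycle on $\M$ extends to $\Mbar$. This proves the first assertion of (1). In degree zero it shows that $\M$ is connected.

The image of $H^k(\Mbar,\Q)$ in $H^k(\M,\Q)$ is $W_kH^k(\M,\Q)$ \cite[Corollaire 3.2.17]{Deligne}. It is tautological by \eqref{final}. Conversely, rational tautological classes are algebraic, so they extend to $\Mbar$. This proves (2).

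If $g=1$, then $\prod GL_{\alpha_R}$ has a character of weight one on the scalars, and so it is isomorphic to $\G\times\G_m$. Thus $\CH^*(B\G)$ and $H^*(B\G)$ are generated by the Chern classes of the standard representations, twisted by the inverse of this character. This completes (1). It also shows that integral tautological classes are algebraic. Algebraic classes extend to every $\Mbar$, and classes that extend to some $\Mbar$ are tautological by \eqref{final}. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{wild} and \ref{mult}]
By Sections \ref{sec:wild} and \ref{sec:mult}, these varieties are open subsets of moduli spaces of stable Stokes sheaves. By \eqref{ses}, the $K$-theory class of the bundle attached to any region is an integer combination of the classes of the $F_{ij}$, respectively of the $V_i$. This gives the stated values of $g$ and the stated generators.
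\end{proof}

\begin{proof}[Proof of Theorem \ref{derived}]
(1) Filter $K_0(\M)$ by codimension of support. The natural ring homomorphism $\CH^*(\M)\to\gr K_0(\M)$ is onto \cite[\S15.1]{Fulton}. By the splitting principle it sends $c_i(E)$ to the class of $\gamma^i([E]-\rk E)$, which is an integer combination of exterior powers of $E$. By Theorem \ref{main}(1), finitely many tautological bundles therefore span $K_0(\M)$.

Add to this list the bundles $\cO,L,\dots,L^{\dim\M}$, where $L$ is a very ample tautological line bundle supplied by geometric invariant theory. The list then generates $D^b_{\mathrm{coh}}(\M)$ up to direct summands \cite[Theorem 4]{Orlov}. A dense triangulated subcategory is determined by the subgroup of $K_0$ that it spans \cite[Theorem 2.1]{Thomason}. So no summands are needed.

(2) Restrict \eqref{graph} to the generic point of the second factor. Over $\C(\M)$, the generic point of $\Mbar$ becomes rationally equivalent to a zero-cycle defined over $\C$. This is an integral decomposition of the diagonal, which implies universal $\CH_0$-triviality.
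\end{proof}

\begin{proof}[Proof of Proposition \ref{murphy}]
Jouanolou's device gives an affine variety that is an affine-space bundle over $Y$. Over it, take the total space $M_1$ of a vector bundle whose sum with the tangent bundle is trivial of odd rank $d-1$. Then $M_1$ is affine and has trivial tangent bundle. Put $\M=M_1\times\mathbb A^1$ and $B=\cO(\M)$. This gives (1).

We cut out the diagonal by a standard device of Mohan Kumar. Let $I$ be the ideal of the diagonal of $M_1$, and lift a basis of $I/I^2$ to $s_1,\dots,s_{d-1}\in I$. The ideal $I/(s_1,\dots,s_{d-1})$ equals its square, so it is generated by an idempotent, the image of some $e\in I$. Let $z,z'$ be the coordinates on the two copies of $\mathbb A^1$, and put $s_d=e+(1-e)(z-z')$. Then $s_1,\dots,s_d$ generate the ideal $I_\Delta$ of the diagonal of $\M$.

Choose generators $x_1,\dots,x_N$ of $B$, and put $x_{N+1}=\dots=x_{N+d}=0$. Let $\mathfrak a$ be the kernel of $\C\langle x_1,\dots,x_{N+d}\rangle\to B$. There is the usual exact sequence
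\[
\mathfrak a\xrightarrow{\ D\ }(B\otimes B)^{N+d}\xrightarrow{\ (x_i\otimes1-1\otimes x_i)\ }I_\Delta\to0,
\]
where $D$ is the noncommutative derivative. Both the $s_j$ and the first $N$ elements $x_i\otimes1-1\otimes x_i$ generate $I_\Delta$. So elementary operations give a basis $e_1,\dots,e_N,f_1,\dots,f_d$ of the middle term with $e_i\mapsto0$ and $f_j\mapsto s_j$. By exactness there are $\rho_0,\dots,\rho_N\in\mathfrak a$ with
\[
D\rho_0=\sum_{j=1}^{d/2}(s_{2j}f_{2j-1}-s_{2j-1}f_{2j}),\qquad D\rho_i=e_i\quad(i\geq1).
\]
For the algebra $\C\langle x_1,\dots,x_{N+d}\rangle/(\rho_0,\dots,\rho_N)$, the presentation complex on $\M\times\M$ has the form stated in (2). The scheme of one-dimensional modules contains $\M$ as a closed subscheme. Its tangent spaces along $\M$ have dimension $d$, so it coincides with $\M$ near $\M$.
\end{proof}

\begin{thebibliography}{STWZ}

\bibitem[B1]{B1} P. Boalch, \emph{Geometry and braiding of Stokes data; fission and wild character varieties}, Ann. of Math. \textbf{179} (2014).

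\bibitem[B2]{B2} P. Boalch, \emph{Topology of the Stokes phenomenon}, Proc. Sympos. Pure Math. \textbf{103.1} (2021).

\bibitem[BY]{BY} P. Boalch and D. Yamakawa, \emph{Twisted wild character varieties}, arXiv:1512.08091.

\bibitem[CBS]{CBS} W. Crawley-Boevey and P. Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. \textbf{201} (2006).

\bibitem[DH]{DH} B. Davison and L. Hennecart, \emph{Tautological generation of preprojective BPS cohomology}, arXiv:2611.16036.

\bibitem[D]{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. \textbf{441} (1993).

\bibitem[ER]{ER} J. Engel and M. Reineke, \emph{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009).

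\bibitem[F]{Fulton} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[HLR]{HLR} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties II}, Adv. Math. \textbf{234} (2013).

\bibitem[KLS]{KLS} D. Kaledin, M. Lehn and C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006).

\bibitem[K]{King} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994).

\bibitem[M]{Markman} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. \textbf{544} (2002).

\bibitem[MN1]{MN1} K. McGerty and T. Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. \textbf{212} (2018); arXiv:1610.08121.

\bibitem[MN2]{MN2} K. McGerty and T. Nevins, \emph{The pure cohomology of multiplicative quiver varieties}, Selecta Math. \textbf{27} (2021); arXiv:1903.08799.

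\bibitem[O]{Orlov} D. Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009).

\bibitem[Sa]{Sabbah} C. Sabbah, \emph{Introduction to Stokes Structures}, Lecture Notes in Math. \textbf{2060}, Springer, 2013.

\bibitem[SV]{SV} O. Schiffmann and E. Vasserot, \emph{On the pure part of the cohomology of character varieties}, arXiv:2611.18560.

\bibitem[She]{Shende} V. Shende, \emph{The weights of the tautological classes of character varieties}, Int. Math. Res. Not. (2017).

\bibitem[STW]{STW} V. Shende, D. Treumann and H. Williams, \emph{On the combinatorics of exact Lagrangian surfaces}, arXiv:1603.07449.

\bibitem[STWZ]{STWZ} V. Shende, D. Treumann, H. Williams and E. Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. \textbf{168} (2019).

\bibitem[Shu]{Shu} C. Shu, \emph{The irreducibility of tame character varieties}, arXiv:2611.33976.

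\bibitem[T]{Thomason} R. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997).

\end{thebibliography}

\end{document}
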